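# Plücker degrees and Segre numbers of Quot schemes of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the tautological integrals over the Quot schemes of finite length quotients of a vector bundle on a smooth projective surface. These schemes are singular when the rank and the length exceed one, and the integrals are taken against the fundamental class. As a first application we compute their Plücker degrees in all ranks and lengths, which solves a problem of Stark for surfaces. As a second, we extend Lehn's formula for Segre numbers to Quot schemes and show that the resulting series is algebraic.

## 1. Introduction

Enumerative questions about $l$ points on a surface $S$ often lead to integrals over the Hilbert scheme $S^{[l]}$. If each point comes with a one-dimensional quotient of a vector bundle $E$ of rank $r$, the natural parameter space is the Quot scheme $Q_l$ of quotients of $E$ of length $l$. It is irreducible and generically smooth, of dimension $l(r+1)$ [5, 17]. A class $F\in K(S)$ defines a tautological class $F^{[l]}\in K(Q_l)$, whose fibre at a quotient $\mathcal Q$ is $H^0(\mathcal Q\otimes F)$.

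For $r=1$, integrals of Chern classes of the $F^{[l]}$ can be evaluated by Bott's residue formula [2], since $S^{[l]}$ is smooth and it suffices to treat toric surfaces [4]. For $r,l\ge2$ the scheme $Q_l$ is singular, and much less is known. Stark [18] poses the problem of computing even the simplest of these integrals, the degree of $Q_l$ in its Plücker embedding. He solves it for $l=2$ and finds the leading term for general $l$. The virtual class of $Q_l$, studied in [16], has dimension $lr$ and does not give these degrees.

We compute all these integrals. A tower of projective bundles carries a cycle that pushes forward to $l!\,[Q_l]$, and Bott's formula can be applied on each floor of the tower. This gives an iterated residue, which is a sum over graphs. Only trees and graphs with one cycle contribute to the logarithm of the generating series, and we sum both families exactly.

### 1.1. Main results

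Throughout, $S$ is a smooth connected projective surface over $\mathbf C$, with canonical class $K$ and $\chi=\chi(\mathcal O_S)$. Classes of top degree are identified with their degrees. Put
$$\delta_E=c_2(E)-\frac{r-1}{2r}c_1(E)^2,\qquad m_E=r\delta_E-\frac{r^2-1}{2}\chi .$$
The first two theorems involve series $\Theta$ and $\Omega$, which are defined explicitly in (1.1)–(1.3) below in terms of a Laurent series $P(w)$.

**Theorem 1.1.** *Let $L$ be a line bundle, $D=c_1(L)+c_1(E)/r$, and $d_l=\int_{Q_l}c_1(L^{[l]})^{l(r+1)}$. If $q=r!\,ye^y$, then*
$$\sum_{l\ge0}\frac{d_l\,q^l}{(l(r+1))!}
=e^{(rD^2/2-\delta_E+r\chi/2)y}\Bigl(1+\frac y{r+1}\Bigr)^{m_E}(1+y)^{-\chi/2}
\exp\Bigl(-\frac{DK}2\operatorname{Res}\Theta\,dw+K^2\,\Omega\Bigr),$$
*where $\Theta$ and $\Omega$ belong to $P=e^{w-y}w^{-r}$. In particular, on a K3 surface*
$$d_l=\frac{(l(r+1))!}{r!^{\,l}}\sum_{k=0}^l\binom{m_E}{k}\frac{(\chi(E\otimes L)-r-l)^{l-k}}{(r+1)^k\,(l-k)!}.$$

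For $L$ sufficiently ample, $d_l$ is the Plücker degree. For $r=1$ the K3 formula follows from Beauville's work [1]. For $r=2$, the logarithm of the series begins as follows.

| Coefficient of | $D^2$ | $\delta_E$ | $\chi$ | $DK$ | $K^2$ |
|---|---|---|---|---|---|
| $q$ | $1/2$ | $-1/6$ | $0$ | $0$ | $0$ |
| $q^2$ | $-1/4$ | $1/18$ | $1/12$ | $-1/15$ | $-1/72$ |
| $q^3$ | $3/16$ | $-41/1296$ | $-23/216$ | $563/6720$ | $7787/362880$ |

For example, for $E=\mathcal O^{2}$ and $L=\mathcal O(d)$ on $\mathbf P^2$ we get
$$d_3=7560d^6-45360d^4+36288d^3+60480d^2-91206d+31443 .$$

Stark also expects that the classes on the symmetric product of $S$ which refine $d_l$ have an explicit expression in Segre classes and diagonals. Proposition 2.3 gives such an expression for surfaces.

The next theorem concerns the Segre numbers $\sigma_l=\int_{Q_l}c\bigl((F^{[l]})^\vee\bigr)^{-1}$ of a vector bundle $F$ of rank $n\ge1$. If $H^0(E\otimes F)$ generates $F^{[l]}$, then $\sigma_l$ is the degree of the $l$-th secant variety of $\mathbf P(E)\times_S\mathbf P(F)$ times the number of secant $(l-1)$-planes through a general point of it. It is $0$ if that number is infinite.

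**Theorem 1.2.** *Put $D=c_1(E)/r+c_1(F)/n$ and*
$$q=\frac{z(1+z)^{r+n}}{\binom{r+n}{r}},\qquad a=1+\frac{nz}{(r+1)(1+z)},\qquad b=1+\frac{rz}{(n+1)(1+z)} .$$
*Then*
$$\sum_{l\ge0}\sigma_lq^l=(1+z)^{\chi(E\otimes F)}\,a^{m_E}\,b^{m_F}\Bigl(\frac{1+z}{1+(r+n+1)z}\Bigr)^{\chi/2}R_1^{DK}R_2^{K^2}.$$
*Here $R_1=b^{n^2/2}\exp\bigl(-\frac n2\Theta_-(-1-z)\bigr)$ and $R_2=e^{\Omega}$, where $\Theta$ and $\Omega$ are formed from $P=w^{-r}(w+1+z)^{-n}$ with $(-1)^{r+1}q$ in place of $q$. Both $R_1$ and $R_2$ are algebraic functions of $z$. On a K3 surface with $m_E=m_F=0$,*
$$\sigma_l=\binom{r+n}{r}^{l}\binom{\chi(E\otimes F)-l(r+n)}{l}.$$

The case $r=n=1$ is Lehn's conjecture [9], proved by Marian, Oprea and Pandharipande [11] and Voisin [19]. For $r=1$ and arbitrary $n$, the series was found for $K$-trivial surfaces in [12], and up to the factor with exponent $K^2$ by Göttsche and Mellit [8]. That factor was determined by Li, Liu and Shi [10]. On $Q_l$ with $r\ge2$, Stark [17] treated $l=2$, $n=1$. Our proof does not use these results.

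Both theorems are special cases of one formula. Let $\Phi_l=\prod_\nu\phi_\nu(F_\nu^{[l]})$, where $F_\nu\in K(S)$ and $\phi_\nu$ is the multiplicative class attached to a series in $1+x\mathbf C[[x]]$. Every tautological integral is a linear combination of coefficients of integrals of such classes. Let $\Phi(x)=\prod_\nu\phi_\nu(F_\nu\otimes\mathcal L)$, where $\mathcal L$ is a formal line bundle with first Chern class $x$. Write
$$\log\Phi\bigl(x+c_1(E)/r\bigr)=\log f(x)+A'(x)+B''(x),\qquad v(x)=x^{-r}f(x),$$
with $f\in1+x\mathbf C[[x]]$, $A\in xH^2(S)[[x]]$ and $B\in x^2H^4(S)[[x]]$.

For a Laurent series $g=\sum g_kw^k$, let $g_-$ be the part with $k<0$, and put $g_+=g-g_-$ and $\langle g,h\rangle=\operatorname{Res}g_-\,dh$. The equations
$$P=w^{-r}\exp\bigl((\log f(Y))_+\bigr),\qquad Y=w-q(P_-+P_0),\qquad X=Y+qP\tag{1.1}$$
have a unique solution in $\mathbf C((w))[[q]]$, by iteration in $q$. Note that $X$ is a power series in $w$ without constant term.

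The equation $Y(\tilde w)=Y(w)$ has $r$ roots $\tilde w=w_1,\dots,w_r$ besides $w$. They are Puiseux series in $q$. With $i,j$ running from $1$ to $r$, put
$$\begin{gathered}
\Pi=\prod_i\bigl(X(w)-X(w_i)\bigr),\qquad M_i=\frac{X(w)-X(w_i)}{w-w_i},\qquad
\Gamma_i=\frac{dX(w_i)}{dY(w)}\prod_{j\ne i}\bigl(X(w_i)-X(w_j)\bigr),\\
U=\log\frac{P}{v(Y)},\qquad \Theta=\log\frac{X^{2r}\,Y'}{\Pi^2\,X'} .
\end{gathered}\tag{1.2}$$
Finally define the following power series in $q$:
$$\begin{gathered}
I=\operatorname{Res}\log\frac{v(Y)X'}{v(X)Y'}\,d\log P,\qquad I^*=\operatorname{Res}\log\frac{Y'}{X'}\,d\log P',\\
J=\operatorname{Res}\Bigl(2r\,\Theta\,d\log X+\frac23\log\frac{Y'}{X'}\,d\log\Pi-\frac43\sum_i\log M_i\,d\log\Gamma_i\Bigr),\\
\Omega=\frac{J-\langle\Theta,\Theta\rangle}8-\frac{I^*}{24}.
\end{gathered}\tag{1.3}$$

**Theorem 1.3.** *The series $Z=\sum_lq^l\int_{Q_l}\Phi_l$ is given by*
$$\begin{aligned}\log Z={}&\operatorname{Res}\Bigl(B(Y)+\delta_E\log\frac YX\Bigr)d\log P-\frac12\langle A(Y),A(Y)\rangle\\
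&+\frac K2\langle U-\Theta,A(Y)\rangle+\frac\chi2\,(I+I^*)+K^2\,\Omega .\end{aligned}$$

## 2. Bott's formula

Projective bundles parametrize quotients. For a class $\mathcal F$ of rank $m$ in the Grothendieck group of vector bundles on a scheme $T$, put
$$C(\mathcal F,x)=x^m-c_1(\mathcal F)x^{m-1}+c_2(\mathcal F)x^{m-2}-\cdots .$$

Let $\mathcal B$ be a vector bundle with Chern roots $\lambda_i$, and let $\zeta$ be the hyperplane class of $\pi\colon\mathbf P(\mathcal B)\to T$. Bott's formula for the torus action on the fibre reads
$$\pi_*g(\zeta)=\sum_i\frac{g(\lambda_i)}{\prod_{j\ne i}(\lambda_i-\lambda_j)}=\operatorname{Res}\frac{g(x)\,dx}{C(\mathcal B,x)} .$$
This is a universal identity between Chern classes, so it holds on singular $T$ as well [6, Ch. 3].

Now let $\mathcal E$ be a sheaf with a locally free resolution $0\to\mathcal A\to\mathcal B\to\mathcal E\to0$. Then $\mathbf P(\mathcal E)\subset\mathbf P(\mathcal B)$ is the zero scheme of a section of $\mathcal A^\vee(1)$. For a cycle class $\gamma$ on $T$, let $\pi^!\gamma$ be the class on $\mathbf P(\mathcal E)$ obtained by applying the localized top Chern class of this section to $\pi^*\gamma$ [6, §14.1].

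**Lemma 2.1.** *We have $\pi_*\bigl(g(\zeta)\cap\pi^!\gamma\bigr)=\operatorname{Res}\bigl(g(x)\,dx/C(\mathcal E,x)\bigr)\cap\gamma$.*

*Proof.* The top Chern class of $\mathcal A^\vee(1)$ is $C(\mathcal A,\zeta)$, and $C(\mathcal B,x)=C(\mathcal A,x)C(\mathcal E,x)$. ∎

Let $\mathrm{Fl}_l$ be the scheme of flags $E=\mathcal E_0\supset\mathcal E_1\supset\dots\supset\mathcal E_l$ in which each $\mathcal E_{j-1}/\mathcal E_j$ has length one. The $j$-th quotient defines a support map $p_j\colon \mathrm{Fl}_l\to S$ and a line bundle $\mathcal L_j$, and we put $\zeta_j=c_1(\mathcal L_j)$.

The scheme $\mathrm{Fl}_j$ is the projectivization of the universal sheaf $\mathcal E_{j-1}$ on $\mathrm{Fl}_{j-1}\times S$. This sheaf is flat over $\mathrm{Fl}_{j-1}$ with torsion-free fibres, so it has a two-term locally free resolution. Starting from the class of a point, define
$$[\mathrm{Fl}_j]^{\rm vir}=\pi^!\bigl([\mathrm{Fl}_{j-1}]^{\rm vir}\times[S]\bigr).$$
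This class has dimension $j(r+1)$. Such towers and their push-forward formulas are used in [5, 4, 15]. The next lemma is a global counterpart of the symmetrization formula for the class of the commuting variety in [7].

**Lemma 2.2.** *The push-forward of $[\mathrm{Fl}_l]^{\rm vir}$ to $Q_l$ is $l!\,[Q_l]$.*

*Proof.* Since $Q_l$ is irreducible of dimension $l(r+1)$, we may check this on the smooth dense open set of quotients supported at $l$ distinct points. Over this set, $\mathcal E_{j-1}=E$ near $p_j$. Hence each section in the construction is regular, and $[\mathrm{Fl}_l]^{\rm vir}$ restricts to the fundamental class of an open subset of $\mathbf P(E)^l$. That subset is an étale cover of degree $l!$. ∎

Let $\mu\colon Q_l\to S^{(l)}$ and $\varpi\colon S^l\to S^{(l)}$ be the maps to the symmetric product. Let $\Delta_{ij}\subset S^l$ be the diagonals, write $c_2=c_2(T_S)$, and put
$$k(x)=\frac1{x^2-Kx+c_2}=\frac1{x^2}+\frac K{x^3}+\frac{K^2-c_2}{x^4}.$$

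**Proposition 2.3.** *In the Chow group of $S^{(l)}$ with complex coefficients,*
$$\mu_*\bigl(\Phi_l\cap[Q_l]\bigr)=\frac1{l!}\,\varpi_*\operatorname{Res}\prod_{j=1}^lp_j^*\frac{\Phi(x_j)\,dx_j}{C(E,x_j)}\ \prod_{i<j}\bigl(1-\Delta_{ij}\,k(x_j-x_i)\bigr),$$
*where $k(x_j-x_i)$ is expanded in nonnegative powers of $x_i$.*

*Proof.* On $\mathrm{Fl}_l$ we have $F^{[l]}=\sum_j\mathcal L_j\otimes p_j^*F$, so $\Phi_l$ pulls back to $\prod_j(p_j^*\Phi)(\zeta_j)$. On $\mathrm{Fl}_{j-1}\times S$,
$$\mathcal E_{j-1}=E-\sum_{i<j}\mathcal L_i\otimes(p_i\times1)^*\mathcal O_\Delta .$$

If $t_1,t_2$ are the Chern roots of $T_S$, the Koszul expression for $C(\mathcal O_\Delta,x)$ is
$$\frac{x(x+t_1+t_2)}{(x+t_1)(x+t_2)}=1-t_1t_2\,k(x).$$
By Riemann–Roch without denominators [6, §15.3], it follows that $C(\mathcal O_\Delta,x)=1-\Delta\,k(x)$. Therefore
$$C(\mathcal E_{j-1},x)^{-1}=C(E,x)^{-1}\prod_{i<j}\bigl(1-\Delta_{ij}\,k(x-\zeta_i)\bigr).$$
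Now apply Lemma 2.1 for $j=l,l-1,\dots,1$, and use Lemma 2.2. ∎

For $\Phi(x)=e^x$, the homogeneous parts of this identity give Stark's classes $\mu_*c_1(\mathcal O^{[l]})^m$ in terms of diagonals and the Segre classes of $E$ and $S$.

## 3. The generating series

This section proves Theorem 1.3. Expansions of instanton integrals over connected graphs are familiar in gauge theory [14], and the boundary value problem in §3.2 resembles Matytsin's [13]. We use no results from these papers.

### 3.1. Graphs

In Proposition 2.3, replace $x_j$ by $x_j+p_j^*c_1(E)/r$. A nilpotent translation does not change the residue, and it does not change $\Delta_{ij}k(x_j-x_i)$. The factor $\Phi/C(E,x)$ becomes
$$V(x)=v(x)\exp\bigl(A'(x)+B''(x)-\delta_Ex^{-2}\bigr).$$

Expand the product over $i<j$ as a sum over simple graphs on $\{1,\dots,l\}$. The number $q^l/l!$ is the volume of the simplex $0<t_1<\dots<t_l<q$. We may therefore give each vertex a *time* $t_j\in[0,q]$, integrate over all times, and divide by $l!$. A vertex has weight $V(x_j)$. An edge with $t_i<t_j$ has weight $-\Delta_{ij}k(x_j-x_i)$, expanded in powers of $x_i$.

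Each coefficient of $Z$ involves only finitely many coefficients of $V$. After truncating $V$, the residues are integrals over circles whose radii increase with time, and they may be taken in any order.

The contribution of a graph is the product of the contributions of its components. So $\log Z$ is the sum over connected graphs. For a connected graph with first Betti number $h$, the product of the $\Delta_{ij}$ is the small diagonal times $c_2^h$. Hence
$$\log Z=\int_S(\mathcal T+c_2\,\mathcal U),\tag{3.1}$$
where $\mathcal T$ is the sum over trees and $\mathcal U$ is the sum over connected graphs with one cycle. In both, the edge weights are $-k(x_j-x_i)$.

We work in $\mathbf C((x))[[q,t]]$, and write $\partial=\partial/\partial x$. Define
$$Hg=g_--g_+,\qquad Gg=\int_0^tg_-\,dt-\int_t^qg_+\,dt,\qquad (g,h)=\int_0^q\operatorname{Res}gh\,dx\,dt .$$
Thus $Gg$ is the unique solution of $\phi_t=g$ with the boundary conditions
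$$\phi_-=0\ \text{ at }t=0,\qquad\phi_+=0\ \text{ at }t=q.\tag{$*$}$$

Attaching a neighbour of weight $g$ to a vertex multiplies the weight of that vertex by $-\kappa g$, where
$$\kappa g=\int_0^t\operatorname{Res}_yk(x-y)g(y,s)\,dy\,ds+\int_t^q\operatorname{Res}_yk(y-x)g(y,s)\,dy\,ds .$$
The operator $\kappa$ is symmetric for $(\ ,\ )$. By Cauchy's formula,
$$\kappa=-\partial G+\frac K2\,\partial^2GH-\frac{K^2-c_2}6\,\partial^3G.\tag{3.2}$$

The sum $\varrho(x,t)$ over rooted trees, with the variable and the time of the root left free, satisfies
$$\varrho=V\exp(-\kappa\varrho).\tag{3.3}$$
Let $\rho$ and $\rho_1$ be its components in $H^0(S)$ and $H^2(S)$.

### 3.2. Characteristics

Put $X_t=X-tP$, so that $X_0=X$ and $X_q=Y$. Since $X_t\equiv w$ modulo $(q,t)$, the substitution $x=X_t(w)$ is invertible and preserves residues. At $t=0$ it preserves power series. At $t=q$ it preserves series with only negative exponents. So the conditions $(*)$ mean the same in $x$ and in $w$.

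**Lemma 3.1.** *We have $\rho(X_t(w),t)=P(w)$. The function $u=\log(\rho/v)$ satisfies $(*)$ and $u_t=\rho_x$, and it equals $U$ at $t=q$. Moreover*
$$(\rho_x,u_x)=I,\qquad (\rho,B''-\delta_Ex^{-2})=\operatorname{Res}\Bigl(B(Y)+\delta_E\log\frac YX\Bigr)d\log P .$$

*Proof.* Define $\rho$ by the first formula. Differentiating at fixed $w$ gives $\rho_t=\rho\rho_x$, that is, $u_t=\rho_x$.

At $t=0$, the function $u=\log(P/v(X))$ is a power series. At $t=q$, equation (1.1) gives
$$u=U=r\log(Y/w)-(\log f(Y))_-,$$
which has only negative exponents. Hence $u=\partial G\rho$. This is the degree zero part of (3.3), whose solution is unique by iteration.

Next, $du=d\log P-d\log v(x)$. At fixed $w$ we have $\rho_x=-\partial_t\log X_t'$, and at fixed $x$ we have $\rho_x=u_t$. Therefore
$$(\rho_x,u_x)=-\operatorname{Res}\log\frac{Y'}{X'}\,d\log P-\bigl[\operatorname{Res}u\,d\log v\bigr]_{t=0}^{t=q}.$$
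Since $\operatorname{Res}u\,du=0$, we may replace $d\log v$ by $d\log P$ in the last term. The result is $I$.

Finally, for $\tilde B=B+\delta_E\log x$,
$$\operatorname{Res}\rho\tilde B''dx=-\operatorname{Res}\tilde B'(X_t)\,dP=\operatorname{Res}\partial_t\bigl(\tilde B(X_t)\bigr)\,d\log P .$$
Integrate over $t$, and note that $\operatorname{Res}B(X)\,d\log P=0$. ∎

### 3.3. The other branches

The terms involving $K$ require us to integrate $\eta=H\rho_x$ along the curves $w=\text{const}$. We do this using the other roots of $x=X_t(w)$. In this subsection, primes on functions of $(x,t)$ denote $\partial$.

Write $\rho(\xi,0)=\xi^{-r}h(\xi)$, where $h$ is a unit of $\mathbf C[[\xi,q]]$. In the variable $\xi=X(w)$, the equation $x=X_t(w)$ reads $\xi^r(\xi-x)=th(\xi)$. By Weierstrass preparation,
$$\xi^r(\xi-x)-th(\xi)=\varepsilon(\xi)\prod_{i=0}^r(\xi-\xi_i),\tag{3.4}$$
where $\varepsilon$ is a unit of $\mathbf C[[\xi,x,t,q]]$. Symmetric polynomials in $\xi_0,\dots,\xi_r$ lie in $\mathbf C[[x,t,q]]$.

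One root is $\xi_0=x+t\rho$. The others solve
$$\xi^r=-\frac tx\cdot\frac{h(\xi)}{1-\xi/x}.$$
They are power series in $(t/x)^{1/r}$, $1/x$ and $q$, and their leading terms are the $r$-th roots of $-th(0)/x$. Call a series *negative* if it involves only negative, possibly fractional, powers of $x$. Then $\xi_1,\dots,\xi_r$ are negative. As $\sum_{i=0}^r\xi_i$ is a power series, we get
$$t\rho_-=-(\xi_1+\dots+\xi_r).\tag{3.5}$$

With $i,j$ running from $1$ to $r$, put
$$\Pi=\prod_i(\xi_0-\xi_i),\qquad \Gamma_i=\xi_i'\prod_{j\ne i}(\xi_i-\xi_j).$$
At $t=q$ we have $\xi_0=X(w)$ and $\xi_i=X(w_i)$, so these agree with (1.2). The leading terms of the $\xi_i$ show that
$$\Gamma_i=t\,h(0)\,x^{-2}\exp(\text{a negative series}).\tag{3.6}$$

**Proposition 3.2.** *The function $\Psi=\log\bigl(\xi_0^{2r}/(\Pi^2\xi_0')\bigr)$ satisfies $\Psi_t-\rho\Psi_x=\eta$. It vanishes at $t=0$ and equals $\Theta$ at $t=q$. Moreover $(\eta,\Psi_x)=J$.*

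*Proof.* For $0\le i\le r$ put $s_i=\xi_i'/t$ and $\nabla_i=\partial_t-t^{-1}(\xi_i-x)\partial$. Note that $\nabla_0=\partial_t-\rho\partial$. Implicit differentiation gives $\nabla_i\xi_i=0$. Hence, for $j\neq i$,
$$\nabla_i\log(\xi_i-\xi_j)=s_j,\qquad \nabla_i\log\xi_i'=s_i-1/t.\tag{3.7}$$

Put
$$N=s_1+\dots+s_r,\qquad \psi=\log\Pi,\qquad\alpha=\log\xi_0',\qquad\beta=\sum_{i\ge1}\log\Gamma_i .$$
By (3.5), $\eta=2\rho_-'-\rho'=-(2N+s_0-1/t)$. By (3.7) this equals $\nabla_0\Psi$. The values of $\Psi$ at $t=0$ and $t=q$ follow from its definition.

Since $\xi_0=X(w)$ is independent of $t$ at fixed $w$, we have
$$(\eta,\Psi_x)=2r\operatorname{Res}\Theta\,d\log X+\int_0^q\operatorname{Res}\,(2N+s_0-1/t)(2\psi'+\alpha')\,dx\,dt.\tag{3.8}$$
We will show that the last integrand is a total derivative in $t$. Below, $\equiv$ means that two functions have the same residue in $x$. Note that $\psi'\equiv r/x$, that $\alpha'\equiv0$, and that $s_0\alpha'=s_0'\equiv0$.

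Differentiating the equation of $\xi_i$ in $x$ and using (3.4) gives
$$\varepsilon(\xi_i)\,\xi_i'\prod_{0\le j\le r,\ j\ne i}(\xi_i-\xi_j)=\xi_i^r .$$
Take the product over $0\le i\le r$. Since $\xi_0\cdots\xi_r=\pm th(0)/\varepsilon(0)$, we find that $\xi_0'\,\Pi^2\prod\Gamma_i$ is $t^r$ times a unit of $\mathbf C[[x,t,q]]$.

So $2\psi'+\alpha'+\beta'$ is a power series in $x$, and so is $N+s_0$. Their product has no residue. Also $N\beta'\equiv0$, since $N=O(x^{-2})$ and $\beta'=O(x^{-1})$. This leaves
$$2(N+s_0)\psi'+N\alpha'+s_0\beta'\equiv0.\tag{3.9}$$

Let $\{g,\tilde g\}=g_t\tilde g'-g'\tilde g_t$. In this bracket, $\partial_t$ may be replaced by any $\nabla_i$. By (3.7), $\nabla_i\log\Gamma_i=N-1/t$, and therefore
$$\begin{aligned}
B_1&:=\{\psi,\alpha\}=N\alpha'-(s_0-1/t)\psi',\\
B_2&:=\sum_{i\ge1}\{\log(\xi_0-\xi_i),\log\Gamma_i\}=s_0\beta'-(N-1/t)\psi' .
\end{aligned}$$
Then (3.9) becomes $3(N+s_0)\psi'+B_1+B_2\equiv2r/(tx)$. Consequently
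$$(2N+s_0-1/t)(2\psi'+\alpha')\equiv4(N+s_0)\psi'+2B_1-\frac{4r}{tx}\equiv\frac23B_1-\frac43\Bigl(B_2+\frac r{tx}\Bigr).$$

Integration by parts gives $\operatorname{Res}B_1dx=-\partial_t\operatorname{Res}\alpha\,d\psi$. As $\alpha$ is $0$ at $t=0$ and $\log(X'/Y')$ at $t=q$, the term $B_1$ contributes the second term of $J$.

For $B_2$, write $\log(\xi_0-\xi_i)=\log x+\ell_i$, where $\ell_i$ vanishes at $t=0$. By (3.6), $\{\log x,\log\Gamma_i\}\equiv-1/(tx)$. Hence
$$\operatorname{Res}\Bigl(B_2+\frac r{tx}\Bigr)dx=\partial_t\sum_i\operatorname{Res}\ell_i\,d\log\Gamma_i .$$
At $t=q$ we have $\ell_i=\log M_i+\log\bigl((w-w_i)/Y\bigr)$. The second summand is negative, so by (3.6) it contributes nothing. This gives the third term of $J$. The first term appears in (3.8). ∎

### 3.4. Trees

**Proposition 3.3.** *The component of $\mathcal T$ in $H^4(S)$ is*
$$(\rho,B''-\delta_Ex^{-2})-\frac12\langle A(Y),A(Y)\rangle+\frac K2\langle U-\Theta,A(Y)\rangle+\frac{K^2}8\bigl(J+I-\langle\Theta,\Theta\rangle\bigr)-\frac{K^2-c_2}{12}I .$$

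*Proof.* Let $\mathsf d$ be the derivation that multiplies $H^{2j}(S)$ by $j$. Applying it to a tree marks either a vertex or an edge, so
$$\mathsf d\mathcal T=(\varrho,\mathsf d\log V)-\tfrac12\bigl(\varrho,(\mathsf d\kappa)\varrho\bigr).$$

Since $Hu$ satisfies $(*)$ and $Hu_t=H\rho_x$, we have $\partial^2GH\rho=\partial Hu$. Also $\partial^3G\rho=u_{xx}$, and $(\rho,u_{xx})=-I$. Put $\Sigma=A-\frac K2Hu$. Using (3.2), we find that the component we want is
$$(\rho,B''-\delta_Ex^{-2})+\tfrac12(\rho_1,\Sigma_x)-\frac{K^2-c_2}{12}I.\tag{3.10}$$

It remains to compute $(\rho_1,\Sigma_x)$. Put $\phi=\Sigma+G\rho_1$. The component of (3.3) in $H^2(S)$ says that $\rho_1=\rho\phi_x$. Thus
$$\phi_t-\rho\phi_x=-\tfrac K2\eta,$$
and $\phi-A$ satisfies $(*)$.

By Proposition 3.2, $\phi+\frac K2\Psi$ is a function of $w$ alone. It is a power series, by the condition at $t=0$. Put $\hat A=A(Y)$ and $\Lambda=\hat A+\frac K2\Theta$. The condition at $t=q$ then gives
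$$\phi=\Lambda_+(w)-\tfrac K2\Psi .$$

Now $\rho_1=(\phi-\Sigma)_t$, and integration by parts gives
$$(\rho_1,\Sigma_x)=\bigl[\operatorname{Res}(\phi-\Sigma)\,d\Sigma\bigr]_{t=0}^{t=q}+(\Sigma_t,\phi_x)-(\Sigma_t,\Sigma_x).$$
At $t=0$, both $\phi$ and $\Sigma$ are power series, so the bracket vanishes there. At $t=q$, we have $\Sigma=\hat A-\frac K2U$ and $\phi-\Sigma=-\Lambda_-+\frac K2U$. So the first term is
$$-\langle\Lambda,\hat A\rangle+\tfrac K2\langle U,\hat A\rangle .$$

Since $\Sigma_t=-\frac K2\eta$, Proposition 3.2 gives
$$(\Sigma_t,\phi_x)=-\tfrac K2\langle\Theta,\Lambda\rangle+\tfrac{K^2}4J .$$
Since $\operatorname{Res}Hg\,d(H\tilde g)=-\operatorname{Res}g\,d\tilde g$, Lemma 3.1 gives
$$(\Sigma_t,\Sigma_x)=-\tfrac K2\langle U,\hat A\rangle-\tfrac{K^2}4I .$$
Combining the three terms,
$$(\rho_1,\Sigma_x)=-\langle\hat A,\hat A\rangle+K\langle U-\Theta,\hat A\rangle+\tfrac{K^2}4\bigl(J+I-\langle\Theta,\Theta\rangle\bigr).$$
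Insert this in (3.10). ∎

### 3.5. Cycles

**Proposition 3.4.** *The component of $\mathcal U$ in $H^0(S)$ is $(I^*-I)/24$.*

*Proof.* A connected graph with one cycle is a cycle of length $m\ge3$ with a rooted tree at each vertex. So the component is $\sum_{m\ge3}W_m/2m$, where
$$W_m=\int_{[0,q]^m}\operatorname{Res}\prod_{i\in\mathbf Z/m}\frac{-\rho(x_i,t_i)\,dx_i\,dt_i}{(x_i-x_{i+1})^2}.$$
We have $W_2=-\frac16(\rho,\partial^3G\rho)=I/6$. It is therefore enough to show that $W=\sum_{m\ge2}W_m/2m$ equals $I^*/24$.

We deform the characteristics. For a parameter $\lambda$, put $\gamma=w+\lambda(X_t-w)$. For the rest of the proof, define $\rho$ by $\rho(\gamma,t)=-\gamma_t$. This is the previous $\rho$ for $\lambda=1$, and it is $0$ for $\lambda=0$. The substitution $x=\gamma(w,t)$ still preserves $(*)$.

Let $G^w$ be the operator $G$ formed in the coordinates $(w,t)$. Then $\phi=G^wg$ satisfies $(*)$ and $\phi_t=\rho\phi_x+g$. Hence $\phi=G(g+\rho\phi_x)$, and iteration gives
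$$\partial G^w-\partial G=\sum_{m\ge1}(\partial G\rho)^m\,\partial G .$$

The kernel of the right side is the sum over paths with at least two edges from $(y,s)$ to $(x,t)$. The kernel of the left side is
$$\frac1{(x-y)^2}-\frac{w_x(x,t)\,w_x(y,s)}{(w(x,t)-w(y,s))^2}.$$
Set $s=t$ and then $y=x$. The paths close up to cycles with a marked vertex, and the kernel becomes $-\frac16$ times the Schwarzian derivative of $w$ with respect to $x$. With primes now denoting $\partial/\partial w$ and $\tau=\log\gamma'$, this value is
$$\Xi=\frac{\tau''-\frac12\tau'^2}{6\,\gamma'^2}.$$
Differentiating $W$ in $\lambda$ also marks a vertex, so $W_\lambda=\frac12(\rho_\lambda,\Xi)$.

Put $\nu=\gamma_\lambda/\gamma'$. From now on, $t$-derivatives are taken at fixed $w$. Differentiating $\rho(\gamma,t)=-\gamma_t$ in $\lambda$ and in $w$ gives $\rho_\lambda=-\gamma'\nu_t$. Also $\tau_\lambda=\nu'+\nu\tau'$. Hence
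$$\begin{aligned}
12\,W_\lambda&=-\int_0^q\operatorname{Res}\nu_t\bigl(\tau''-\tfrac12\tau'^2\bigr)\,dw\,dt
=\int_0^q\operatorname{Res}\nu\,(\tau_t''-\tau'\tau_t')\,dw\,dt\\
&=-\int_0^q\operatorname{Res}\tau_\lambda\,d\tau_t\,dt
=\frac12\,\partial_\lambda\int_0^q\operatorname{Res}\tau_t\,d\tau\,dt .
\end{aligned}$$
The integrations by parts in $t$ produce no boundary terms. Indeed, at $t=0$ all factors are power series, and at $t=q$ we have $\nu=O(1)$ and $\tau=O(w^{-2})$.

So $24W=\int_0^q\operatorname{Res}\tau_t\,d\tau\,dt$. For $\lambda=1$ we have $\tau_t=-P'/X_t'$, and thus $d\tau=d\log P'-d\log\tau_t$. The second term contributes no residue. The first gives $\operatorname{Res}\log(Y'/X')\,d\log P'=I^*$. ∎

By (3.1) and Propositions 3.3 and 3.4, the terms of $\log Z$ that involve only $K^2$ and $c_2$ add up to
$$K^2\Bigl(\frac{J-\langle\Theta,\Theta\rangle}8+\frac I{24}\Bigr)+c_2\,\frac{I+I^*}{24}.$$
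Together with Noether's formula $c_2=12\chi-K^2$ and Lemma 3.1, this proves Theorem 1.3.

## 4. The computation

We use two identities. The first is $\operatorname{Res}g\,dw/(w-c)=-g_-(c)$ for $c\ne0$. For the second, let $U_0=\log(P/v(X))$. This is a power series with constant term $\log(P_{-r}X'(0)^r)$, and
$$I+I^*=\operatorname{Res}(U_0-U)\,d\log P+\operatorname{Res}\log\frac{Y'}{X'}\,d\log\frac{P'}P.\tag{4.1}$$

### 4.1. Plücker degrees

Take $\Phi_l=\exp c_1(L^{[l]})$. Then $f=e^x$, $A=Dx$ and $B=0$. Equation (1.1) says that $P=e^{w-y}w^{-r}$ with $y=qP_0$, that is, $q=r!\,ye^y$. It follows that
$$X'(0)=1+\frac y{r+1},\qquad Y=w-y-\frac{ry}w+\cdots .$$
Truncating the equation $wP'=(w-r)P$ gives
$$w(1-Y')-(w-r)(w-Y)=-yw,$$
so $Y'(r)=1+y$.

We have $d\log P=(1-r/w)\,dw$ and $P'/P=(w-r)/w$. Since $U=r\log(Y/w)-Y_-$, we also have $\operatorname{Res}U\,dw=0$. Hence
$$\langle Y,Y\rangle=-ry,\qquad\langle U-\Theta,Y\rangle=-\operatorname{Res}\Theta\,dw,\qquad \operatorname{Res}\log\frac YX\,d\log P=r\log X'(0)-y,$$
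and (4.1) gives
$$I+I^*=ry+(1-r^2)\log X'(0)-\log(1+y).$$
Theorem 1.3 now gives the series in Theorem 1.1.

On a K3 surface, the exponent of $e^y$ is $\chi(E\otimes L)-r$. The formula for $d_l$ follows by taking the residue against $dq/q^{l+1}$ and using $dq/q=(1+y)\,dy/y$. This proves Theorem 1.1.

### 4.2. Segre numbers

Take $\Phi_l=c(F^{[l]})^{-1}$, whose integral is $(-1)^{l(r+1)}\sigma_l$. Then
$$f=(1+x)^{-n},\qquad A=-nD\log(1+x),\qquad B=\bigl(\tfrac n2D^2-\delta_F\bigr)\bigl(x-\log(1+x)\bigr).$$
Put $\omega=1+z$. To account for the sign, the variable $q$ in this subsection is given by $(-1)^{r+1}\binom{r+n}rq=z\,\omega^{r+n}$.

Let $P=w^{-r}(w+\omega)^{-n}$, and define $X$ and $Y$ from $P$ as in (1.1). Then $qP_0=-nz/(r+n)$ and $X'(0)=a$. Truncating the equation $w(w+\omega)P'+((r+n)w+r\omega)P=0$ gives
$$w(w+\omega)(1-Y')+\bigl((r+n)w+r\omega\bigr)(w-Y)=-nzw .$$
Evaluate this identity and its derivative at $-\omega$, and evaluate it at $w_*=-r\omega/(r+n)$. This gives
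$$Y(-\omega)=-1,\qquad Y'(-\omega)=b,\qquad Y'(w_*)=\frac{1+(r+n+1)z}{1+z}.$$
The first equation shows that $(\log(1+Y))_+=\log(w+\omega)$. So $P$ does solve (1.1).

For any $g$ we have
$$\begin{gathered}
\operatorname{Res}g\,d\log P=-rg_0+ng_-(-\omega),\qquad \langle g,A(Y)\rangle=nD\,g_-(-\omega),\\
\operatorname{Res}g\,d\log(P'/P)=-g_0+g_-(-\omega)-g_-(w_*).
\end{gathered}$$
Also $\operatorname{Res}Y\,d\log P=0$ and $U(-\omega)=n\log b-r\log\omega$. Therefore
$$\begin{aligned}
\operatorname{Res}B(Y)\,d\log P&=\bigl(\tfrac n2D^2-\delta_F\bigr)(r\log\omega-n\log b),\\
\operatorname{Res}\log(Y/X)\,d\log P&=r\log a-n\log\omega,\\
\langle A(Y),A(Y)\rangle&=-n^2D^2\log b,\\
\langle U-\Theta,A(Y)\rangle&=nD\bigl(n\log b-r\log\omega-\Theta_-(-\omega)\bigr),\\
I+I^*&=2rn\log\omega+(1-r^2)\log a+(1-n^2)\log b-\log Y'(w_*).
\end{aligned}$$
By Riemann–Roch,
$$\chi(E\otimes F)=\tfrac{rn}2D(D-K)-n\delta_E-r\delta_F+rn\chi .$$
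Theorem 1.3 now gives the series in Theorem 1.2. The K3 formula follows from $dq/q=(1+(r+n+1)z)\,dz/(z\omega)$. The next lemma completes the proof of Theorem 1.2.

**Lemma 4.1.** *The series $R_1$ and $R_2$ are algebraic over $\mathbf Q(z)$.*

*Proof.* Fix $\epsilon=1/2$ and let $z\neq0$ be a small complex number. The series $P$, $X$, $Y$ are rational functions of $w$, and the residues above are integrals over $|w|=\epsilon$. For $|w|\ge\epsilon$ the roots $w_i$ are small, and they are holomorphic functions of $w^{-1/r}$. So $X$, $X'$, $Y'$, $P'$, $\Pi$, $M_i$, $\Gamma_i$ and $e^\Theta$ are meromorphic on a closed disc in the coordinate $w^{-1/r}$. They are algebraic over $\mathbf Q(z,w)$.

The same holds for $e^{\Theta_-}$. To see this, divide $e^\Theta$ by the rational function with the same zeros and poles in $\epsilon<|w|<\infty$ and no others in the finite plane. Then normalize the quotient to be $1$ at infinity. The result is $e^{\Theta_-}$. It follows that $R_1(z)$ is algebraic over $\mathbf Q(z)$.

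By (1.3), $\Omega$ is a rational linear combination of integrals $\frac1{2\pi i}\oint\log g\,d\log\tilde g$ over the boundary of the disc. Here $g$ and $\tilde g$ are meromorphic functions of the kind just described, and $\log g$ is single-valued on the boundary. The exponential of such an integral is the product of the tame symbols $\pm g^{\operatorname{ord}\tilde g}/\tilde g^{\operatorname{ord}g}$ at the zeros and poles in the disc [3]. So $R_2(z)$ is algebraic over $\mathbf Q(z)$.

There are uncountably many small transcendental $z$, but only countably many polynomials over $\mathbf Q$. Hence each of the holomorphic functions $R_1$, $R_2$ satisfies one polynomial relation identically. ∎

**Remark 4.2.** For $r=n=1$ we have $w_1=-z(1+z)/2w$, and the residues give
$$R_1=\frac{\sqrt{1+z}+\sqrt{1+3z}}{2\sqrt{1+z}},\qquad R_2=\frac{4\sqrt{(1+z)(1+3z)}}{\bigl(\sqrt{1+z}+\sqrt{1+3z}\bigr)^2}.$$
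This is Lehn's formula in the form given in [11]. For $r=2$, the last three columns of the table in §1.1 agree with a direct evaluation of Proposition 2.3 for $l\le3$.

## 5. Discussion

The singularities of $Q_l$ cause no difficulty because the virtual dimension of the flag scheme equals the actual dimension of $Q_l$. A cycle of top dimension is determined at the generic point, so any excess components of the flag scheme can be ignored. We need neither a resolution of $Q_l$ nor its reducedness.

For the same reason, the argument says nothing about cycles of lower dimension. It does not identify the class of $\mathcal O_{Q_l}$ in $K$-theory, and so it gives the leading coefficient of the Hilbert polynomial of $Q_l$ but not the others.

Stark poses his problem for the main component of the Quot scheme on a variety of any dimension. We have treated only surfaces. In dimension three or more, the kernels $\mathcal E_j$ no longer have two-term resolutions, the tower of §2 has no evident analogue, and our method leaves the problem open.

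## References

1. A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983).
2. R. Bott, *A residue formula for holomorphic vector-fields*, J. Differential Geom. 1 (1967).
3. P. Deligne, *Le symbole modéré*, Publ. Math. IHÉS 73 (1991).
4. G. Ellingsrud, L. Göttsche and M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001).
5. G. Ellingsrud and M. Lehn, *Irreducibility of the punctual quotient scheme of a surface*, Ark. Mat. 37 (1999).
6. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
7. A. Garbali and P. Zinn-Justin, *Shuffle algebras, lattice paths and the commuting scheme*, Contemp. Math. 780 (2022).
8. L. Göttsche and A. Mellit, *Refined Verlinde and Segre formula for Hilbert schemes*, Moduli 3 (2026), e17.
9. M. Lehn, *Chern classes of tautological sheaves on Hilbert schemes of points on surfaces*, Invent. Math. 136 (1999).
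10. W.-P. Li, W. Liu and Z. Shi, *The Göttsche–Mellit conjecture via wall-crossing*, arXiv:2612.46717.
11. A. Marian, D. Oprea and R. Pandharipande, *The combinatorics of Lehn's conjecture*, J. Math. Soc. Japan 71 (2019).
12. A. Marian, D. Oprea and R. Pandharipande, *Higher rank Segre integrals over the Hilbert scheme of points*, J. Eur. Math. Soc. 24 (2022).
13. A. Matytsin, *On the large-N limit of the Itzykson–Zuber integral*, Nuclear Phys. B 411 (1994).
14. C. Meneghelli and G. Yang, *Mayer-cluster expansion of instanton partition functions and thermodynamic Bethe ansatz*, J. High Energy Phys. (2014).
15. A. Neguț, *Shuffle algebras associated to surfaces*, Selecta Math. 25 (2019).
16. D. Oprea and R. Pandharipande, *Quot schemes of curves and surfaces: virtual classes, integrals, Euler characteristics*, Geom. Topol. 25 (2021).
17. S. Stark, *On the Quot scheme $\mathrm{Quot}^l_S(\mathcal E)$*, arXiv:2107.03991.
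18. S. Stark, *Plücker degrees of Quot schemes*, arXiv:2604.02258.
19. C. Voisin, *Segre classes of tautological bundles on Hilbert schemes of surfaces*, Algebr. Geom. 6 (2019).
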